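\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\title[The square of a Hamilton cycle]{A short proof of the threshold for the square of a Hamilton cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C80; Secondary 05C38}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kahn, Narayanan and
Park that, for a suitable constant $K$ and all $p\ge K/\sqrt n$, the random
graph $G_{n,p}$ contains the square of a Hamilton cycle with probability
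tending to $1$.
\end{abstract}

\maketitle

\section{Introduction}

Hamilton cycles and their powers are standard test cases for methods that
locate thresholds in the random graph $G_{n,p}$. (The \emph{$k$th power} of a
cycle is obtained by joining all pairs of vertices at distance at most $k$
along it.) P\'osa~\cite{Posa} showed that Hamilton cycles appear when $p$ is of
order $\log n/n$, and a second-moment theorem of Riordan~\cite{Riordan} gives
the threshold $n^{-1/k}$ for $k$th powers with $k\ge3$.

The square took longer. Its expected number of copies, $(n-1)!\,p^{2n}/2$, tends
to $0$ for $p\le n^{-1/2}$, and K\"uhn and Osthus~\cite{KO}, who proved an upper
bound of $n^{-1/2+o(1)}$, conjectured that this lower bound has the right
order. The gap was narrowed to a power of $\log n$ in~\cite{NS,FSST} and closed
by Kahn, Narayanan and Park~\cite{KNP}. Their method was generalized by
Espuny D\'iaz and Person~\cite{EP} and by Spiro~\cite{Spiro}, and a considerably
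more intricate version of it led Zhukovskii~\cite{Zhukovskii} to the sharp
threshold $(1+o(1))\sqrt{e/n}$. The purpose of this note is to give a simpler
proof of the theorem of~\cite{KNP}, in the following explicit form.

\begin{theorem}\label{main}
If $10^5/\sqrt n\le p\le 1$, then
\[
\pr(G_{n,p}\text{ contains the square of a Hamilton cycle})\ge 1-2/\sqrt n.
\]
\end{theorem}

The argument of~\cite{KNP} has three stages. A count in the uniform model,
split into ``pathological'' and ``nonpathological'' cases, shows that one round
of random edges leaves many copies with only $O(\sqrt n)$ edges missing; a
second-moment calculation completes one of these with probability
$1-\varepsilon$; and Friedgut's sharp threshold theory~\cite{Friedgut} improves
$1-\varepsilon$ to $1-o(1)$.

Here a single inequality replaces all three stages. Take a random copy $H$ of
the square of a Hamilton cycle, and ask how many edges a given graph must borrow
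from $H$ in order to contain \emph{some} copy. For the empty graph the answer is
$2n$. We show that a round of random edges of density $O(1/\sqrt n)$ divides the
expected answer by at least $\sqrt n$, whatever graph we start from. So after
three rounds the expectation is at most $2/\sqrt n$, and this is the theorem.

The approach belongs to the ``fragmentation'' method of~\cite{ALWZ,FKNP}, and
owes three specific debts. The expected number of borrowed edges is the
potential used by Rao~\cite{Rao}, who showed by a coding argument that, for
spread families, each round shrinks it by a constant factor. The idea of adding
only the borrowed edges to the random graph, and locating them inside a copy
determined by the resulting graph, is from Park and Pham~\cite{PP}. (For another
proof by change of measure, see~\cite{MNSZ}.) The observation that each component
of a subgraph of $H$ yields an extra factor of about $n^{-1/2}$ is
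from~\cite{KNP}. What we add is the exponential moment bound~\eqref{moment},
which converts this last gain directly into a rate of contraction. It needs no
division into cases and no cutoffs on the sizes of fragments, so the same step
serves for the first round and the last. No result from these papers is assumed.

Section~\ref{s:pre} contains the counting we need, and Section~\ref{s:proof}
the contraction lemma and the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{s:pre}

Graphs are identified with their edge sets. Thus $|F|$ is the number of edges of
$F$, and its vertices and components are those spanned by these edges. Let $\g$
be the family of squares of Hamilton cycles in $K_n$. We generate a random
$H\in\g$ by choosing a uniform bijection $\sigma:[n]\to\mathbb Z_n$ and joining
$x$ and $y$ when $\sigma(x)-\sigma(y)\in\{\pm1,\pm2\}$. Throughout,
\[
C=3\cdot10^4 \qquad\text{and}\qquad p_0=C/\sqrt n,
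\]
and we assume $n\ge10^{10}$, since otherwise Theorem~\ref{main} is vacuous.

The first of the next two statements serves only to prove the second, which
packages the estimates of~\cite[Section~2]{KNP} as a generating function.

\begin{proposition}\label{prob}
If $T\sub J\in\g$ and $T$ has $c$ components, then
\[
\pr(T\sub H)\le (64/\sqrt n)^{c}\,(8/\sqrt n)^{|T|}.
\]
\end{proposition}

\begin{proposition}\label{sum}
If $F\sub J\in\g$, then
\[
\sum_{T\sub F}\pr(T\sub H)\,(e/p_0)^{|T|}\le \exp(|F|/\sqrt n).
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prob}]
Let the components of $T$ have $v_1,\ldots,v_c$ vertices, and set $u=\sum v_i$.
The restriction of $\sigma$ to the vertices of $T$ is uniform among
\[
n(n-1)\cdots(n-u+1)\ge (n!)^{u/n}\ge (n/e)^u
\]
injections. At most $\prod n4^{v_i}$ of these give $T\sub H$: exploring each
component along a spanning tree, we have $n$ choices for the image of the root
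and at most four for that of each later vertex. Hence
$\pr(T\sub H)\le\prod n(16/n)^{v_i}$, and it remains to check that a component
with $v$ vertices and $\ell$ edges satisfies
\begin{equation}\label{comp}
n(16/n)^v\le (64/\sqrt n)\,(8/\sqrt n)^\ell.
\end{equation}

If $v<n/2$, the component misses two consecutive vertices of the cycle
underlying $J$, and so lies in the square of a path. In the order of this path,
the first vertex of the component has no earlier neighbor, the second has at most
one, and the others have at most two. So $\ell\le 2v-3$, and the left side
of~\eqref{comp} is at most
$n(16/n)^{(\ell+3)/2}=(64/\sqrt n)(4/\sqrt n)^\ell$.

If $v\ge n/2$, we just use $\ell\le2v$ to bound the left side by
$n(4/\sqrt n)^\ell$. This suffices, since $2^\ell\ge2^{v-1}\ge n^{3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sum}]
A connected graph with $\ell\ge1$ edges is traced by a closed walk of length
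$2\ell$ (double each edge and take an Euler tour). Since $F$ has maximum degree
at most four, it therefore has at most $2|F|\cdot4^{2\ell-1}\le16^\ell|F|$
connected subgraphs with $\ell$ edges.

Now each $T\sub F$ is determined by its set of components. So
Proposition~\ref{prob} shows that, with $S$ ranging over the nonempty connected
subgraphs of $F$, the sum in question is at most
\[
\prod_S\left(1+\frac{64}{\sqrt n}\Big(\frac{8e}{C}\Big)^{|S|}\right)
\le\exp\Bigg(\frac{64|F|}{\sqrt n}\sum_{\ell\ge1}\Big(\frac{128e}{C}\Big)^\ell\Bigg).
\]
As $128e/C<1/65$, the geometric series is less than $1/64$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

For a graph $G$ on $[n]$, the number of edges that $G$ must borrow from $H$ is
the random variable
\[
d(G)=\min\{|J\sm G| : J\in\g,\ J\sub G\cup H\}.
\]
(The minimum exists since we may take $J=H$.) Note that $d(\emptyset)=2n$, and
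that $d(G)\ge1$ unless $G$ contains a member of $\g$.

\begin{lemma}\label{contract}
If $G$ is a fixed graph on $[n]$, and $W$ is distributed as $G_{n,p_0}$ and
independent of $H$, then
\[
\E\,d(G\cup W)\le \E\,d(G)/\sqrt n.
\]
\end{lemma}

\begin{proof}
Fix a linear order on $\f=\{J\sm G:J\in\g\}$ in which smaller sets precede
larger ones. For a graph $X$, let $\phi(X)$ be the first member of $\f$
contained in $X$, if there is one. Since $H\sm G\in\f$, we may define
\[
A=\phi(W\cup H)\qquad\text{and}\qquad B=A\sm W.
\]
We have $|A|\le d(G)$, since $d(G)$ is the size of a member of $\f$ contained in
$H$. Also $d(G\cup W)\le|B|$, since if $A=J\sm G$ with $J\in\g$, then
$J\sub G\cup W\cup H$ and $J\sm(G\cup W)=B$. So it is enough to prove
\begin{equation}\label{goal}
\E|B|\le\E|A|/\sqrt n.
\end{equation}

The key point is that
\[
B\sub H\qquad\text{and}\qquad\phi(W\cup B)=A.
\]
The first assertion is immediate. The second holds because
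$A\sub W\cup B\sub W\cup H$, and no member of $\f$ preceding $A$ is contained
even in $W\cup H$. Thus, for fixed $T\sub F\in\f$, the independence of $H$ and
$W$ gives
\begin{align*}
\pr(A=F,\,B=T)&\le\pr(T\sub H)\,\pr(\phi(W\cup T)=F)\\
&\le\pr(T\sub H)\,p_0^{-|T|}\,\pr(\phi(W)=F),
\end{align*}
where the second line holds because $W\cup T$ is distributed as $W$ conditioned
on the event $\{T\sub W\}$, which has probability $p_0^{|T|}$. Multiplying by
$e^{|T|-|F|/\sqrt n}$ and summing, we get
\begin{equation}\label{moment}
\E\,e^{|B|-|A|/\sqrt n}
\le\sum_{F\in\f}\pr(\phi(W)=F)\,e^{-|F|/\sqrt n}
\sum_{T\sub F}\pr(T\sub H)\,(e/p_0)^{|T|}\le1,
\end{equation}
by Proposition~\ref{sum} and the disjointness of the events $\{\phi(W)=F\}$.
Since $1+x\le e^x$, this implies~\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $W_1,W_2,W_3$ be copies of $G_{n,p_0}$, independent of each other and of
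$H$. We apply Lemma~\ref{contract} to each $W_i$ in turn, conditioning on the
earlier rounds and taking $G$ to be their union. This gives
\[
\E\,d(W_1\cup W_2\cup W_3)\le n^{-3/2}\,d(\emptyset)=2/\sqrt n.
\]
By Markov's inequality, the probability that $W_1\cup W_2\cup W_3$ contains no
member of $\g$ is at most $2/\sqrt n$. This union is distributed as $G_{n,p'}$
for some $p'\le3p_0\le p$, and the theorem follows by monotonicity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALWZ}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang,
\emph{Improved bounds for the sunflower lemma},
Ann. of Math. \textbf{194} (2021), 795--815.

\bibitem{EP}
A.~Espuny D\'iaz and Y.~Person,
\emph{Spanning $F$-cycles in random graphs},
Combin. Probab. Comput. \textbf{32} (2023); arXiv:2106.10023.

\bibitem{FSST}
M.~Fischer, N.~\v{S}kori\'c, A.~Steger, and M.~Truji\'c,
\emph{Triangle resilience of the square of a Hamilton cycle in random graphs},
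J. Combin. Theory Ser. B \textbf{152} (2022), 171--220.

\bibitem{FKNP}
K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park,
\emph{Thresholds versus fractional expectation-thresholds},
Ann. of Math. \textbf{194} (2021), 475--495.

\bibitem{Friedgut}
E.~Friedgut,
\emph{Sharp thresholds of graph properties, and the $k$-SAT problem},
with an appendix by J.~Bourgain,
J. Amer. Math. Soc. \textbf{12} (1999), 1017--1054.

\bibitem{KNP}
J.~Kahn, B.~Narayanan, and J.~Park,
\emph{The threshold for the square of a Hamilton cycle},
Proc. Amer. Math. Soc. \textbf{149} (2021), 3201--3208.

\bibitem{KO}
D.~K\"uhn and D.~Osthus,
\emph{On P\'osa's conjecture for random graphs},
SIAM J. Discrete Math. \textbf{26} (2012), 1440--1457.

\bibitem{MNSZ}
E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik,
\emph{A second moment proof of the spread lemma},
arXiv:2209.11347.

\bibitem{NS}
R.~Nenadov and N.~\v{S}kori\'c,
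\emph{Powers of Hamilton cycles in random graphs and tight Hamilton cycles in
random hypergraphs},
Random Structures Algorithms \textbf{54} (2019), 187--208.

\bibitem{PP}
J.~Park and H.~T. Pham,
\emph{A proof of the Kahn--Kalai conjecture},
J. Amer. Math. Soc. \textbf{37} (2024), 235--243.

\bibitem{Posa}
L.~P\'osa,
\emph{Hamiltonian circuits in random graphs},
Discrete Math. \textbf{14} (1976), 359--364.

\bibitem{Rao}
A.~Rao,
\emph{Coding for sunflowers},
Discrete Anal. (2020), Paper No.~2.

\bibitem{Riordan}
O.~Riordan,
\emph{Spanning subgraphs of random graphs},
Combin. Probab. Comput. \textbf{9} (2000), 125--148.

\bibitem{Spiro}
S.~Spiro,
\emph{A smoother notion of spread hypergraphs},
Combin. Probab. Comput. \textbf{32} (2023); arXiv:2106.11882.

\bibitem{Zhukovskii}
M.~Zhukovskii,
\emph{Sharp thresholds for spanning regular subgraphs},
arXiv:2502.14794.

\end{thebibliography}

\end{document}
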